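\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\renewcommand{\theequation}{$\sharp$\arabic{equation}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{stp}[thm]{Setup}
\newtheorem{para}[thm]{\unskip}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\op}{\mathrm{op}}
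\newcommand{\id}{\mathrm{id}}
\newcommand{\Qcoh}{\mathsf{Qcoh}}
\newcommand{\RMod}{R\textnormal{-Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\PureInj}{PureInj}
\DeclareMathOperator{\AbsPure}{AbsPure}
\DeclareMathOperator{\EssIm}{Ess.Im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The Gruson--Jensen theorem for a Grothendieck cosmos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Affine diagonal; cosmos; enriched functor; Grothendieck category; (pure) injective object; resolution property; tensor embedding.}
\subjclass[2020]{18D20, 18E10, 18G05, 14A20, 14F06}

\begin{abstract}
Holm and Odaba\c{s}{\i} showed that the tensor embedding of a Grothendieck cosmos $\V$ matches the geometrically pure injective objects with the injective enriched functors, provided that $\V$ has dualizable generators and a finitely presentable unit. We determine exactly when this conclusion holds. If $\V \neq 0$ is a locally $\lambda$-presentable base, then it holds for the embedding into $[\Pres_\lambda(\V),\V]$ if and only if $\lambda=\aleph_0$ and $\V$ contains a monoid that has a pure unit and is a projective generator for its modules. An explicit Hopf algebra shows that this is strictly weaker than the earlier hypotheses. For quasi-coherent sheaves on a quasi-compact algebraic stack with quasi-affine diagonal, the conclusion holds if and only if the diagonal is affine; the resolution property is not needed. We also treat modules over enriched ringoids, and we give a version with a modified target that is valid for every Grothendieck cosmos.
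\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gruson and Jensen \cite{GJ}, see also \cite[Thm.~B.16]{JL}, the functor that sends a module $M$ over a ring to $M \otimes -$, restricted to finitely presentable modules, is fully faithful and identifies the pure injective modules with the injective functors. Questions about purity thereby become questions about injective objects in a Grothendieck category.

Holm and Odaba\c{s}{\i} \cite{HO} carried the construction over to a \emph{Grothendieck cosmos} $(\V,\otimes,I,[-,-])$, meaning a Grothendieck category with a closed symmetric monoidal structure. For any small full $\V$-subcategory $\A$ of $\V$ with $I \in \A$, they obtain a fully faithful functor, the \emph{tensor embedding},
\begin{equation*}
  \Theta \colon \V_0 \longrightarrow [\A,\V]_0
  \qquad \text{given by} \qquad
  M \longmapsto (M \otimes -)|_{\A}\;.
\end{equation*}
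Their main choice of $\A$ is the category $\Pres_\lambda(\V)$ of $\lambda$-presentable objects, where $\lambda$ is a regular cardinal for which $\V$ is a locally $\lambda$-presentable base. Such a cardinal always exists, and for $\lambda=\aleph_0$ one writes $\fp(\V)$. We say that the pair $(\V,\A)$ has the \emph{Gruson--Jensen property} if $\Theta$ restricts to an equivalence
\begin{equation*}
  \PureInj_\otimes(\V_0) \,\simeq\, \Inj([\A,\V]_0)
\end{equation*}
from the geometrically pure injective objects to the injective $\V$-functors. The closest earlier results are the following.

\begin{itemize}
\item[($*$)] If $\V$ is generated by dualizable objects and $I$ is finitely presentable, then $(\V,\fp(\V))$ has the Gruson--Jensen property, and the essential image of $\Theta$ consists of the absolutely pure functors \cite[Thms.~D and 6.13]{HO}.

\smallskip

\item[($**$)] Under the same two hypotheses, Garkusha \cite{Gar} extended the description of the injective functors to modules over any small $\V$-category. He also showed that the functor category is locally coherent, and used it to study Ziegler spectra.
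\end{itemize}

For the category $\Qcoh(X)$ of quasi-coherent sheaves, the existence of dualizable generators is the resolution property. Whether every separated scheme of finite type over a field has this property is a long-standing problem; see Totaro \cite{Tot}.

In this paper we replace the hypotheses in ($*$) by a necessary and sufficient condition. Call a monoid $R$ in $\V$, commutative or not, \emph{pure} if its unit $I \to R$ is geometrically pure, and \emph{affine} if $R$ is a projective generator of the category of left $R$-modules in $\V$. Our main result is Theorem~\ref{thm:main}:

\begin{thmA}
Let $\V \neq 0$ be a Grothendieck cosmos and $\lambda$ a regular cardinal for which $\V$ is a locally $\lambda$-presentable base. For $\A=\Pres_\lambda(\V)$ the following are equivalent:
\begin{itemize}
\item[(i)] The pair $(\V,\A)$ has the Gruson--Jensen property.
\item[(ii)] The essential image of $\Theta$ is the class of absolutely pure objects in $[\A,\V]_0$.
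\item[(iii)] One has $\lambda=\aleph_0$, and the canonical morphism $X \otimes [B,J] \to [[X,B],J]$ is invertible for all $X \in \fp(\V)$, all $B \in \V$, and all injective $J$.
\item[(iv)] One has $\lambda=\aleph_0$, and $\V$ contains a pure affine monoid.
\end{itemize}
If these conditions hold and $\V_0$ is locally coherent, then the monoid can be chosen faithfully flat.
\end{thmA}

The passage from (iii) to (i) and (ii) is in essence the argument of \cite[\S6]{HO}. We give it in Section~\ref{sec:evaluation} in a form that also removes the assumption on $I$ from ($*$), once $\A$ is chosen suitably; see Corollary~\ref{cor:dualizable}. The heart of Theorem~A is the equivalence of (iii) and (iv), proved in Section~\ref{sec:monoids}. Two ideas behind it are borrowed. Commutative algebras serve as coverings of tensor categories in Tannakian theory; see Sch\"appi \cite{Sch}. Endomorphisms of a large injective cogenerator, from which we obtain the monoid in (iv), are used in the Freyd--Mitchell embedding theorem and in its monoidal version by Ph\`ung H\^o Hai \cite{Hai}.

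Theorem~A applies to strictly more categories than ($*$). In Example~\ref{exa:hopf} we construct a flat commutative Hopf algebra over the dual numbers whose category of comodules satisfies (iv) but is not generated by dualizable objects. In Section~\ref{sec:sheaves} we settle the geometric case; the next result is Theorem~\ref{thm:geometry}.

\begin{thmB}
Let $X$ be a quasi-compact algebraic stack with quasi-affine diagonal, for example a quasi-compact and quasi-separated scheme, and set $\V=\Qcoh(X)$. The pair $(\V,\fp(\V))$ has the Gruson--Jensen property if and only if the diagonal of $X$ is affine. If $X$ is a scheme whose diagonal is not affine, then no pair $(\V,\A)$ has the property.
\end{thmB}

Schemes with affine diagonal are called semi-separated. Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} found the same dividing line for the existence of a flat generator and for the exactness of $[-,J]$ with $J$ injective. For a general cosmos, those two conditions do not imply the ones in Theorem~A; see Example~\ref{exa:graded}.

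In Section~\ref{sec:ringoids} we show that a pure affine monoid also suffices for the structural results in ($**$). The following is Theorem~\ref{thm:ringoids}.

\begin{thmC}
Let $\V$ be a Grothendieck cosmos that is a locally finitely presentable base and contains a pure affine monoid. For every small $\V$-category $\K$, the tensor embedding of $[\K^\op,\V]_0$ into $[\fp[\K,\V],\V]_0$ identifies the pure injective objects with the injective ones, and its target is locally coherent.
\end{thmC}

Theorem~B shows that a statement valid for all Grothendieck cosmoi requires a target other than $[\A,\V]_0$. In the final Section~\ref{sec:general} we obtain one from a classical construction of Freyd \cite{Fre}; see Theorem~\ref{thm:general}.

\begin{thmD}
For every Grothendieck cosmos, the tensor embedding factors as
\begin{equation*}
  \V_0 \stackrel{\Psi}{\longrightarrow} \D \stackrel{\Phi}{\longrightarrow} [\Pres_\lambda(\V),\V]_0\;,
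\end{equation*}
where $\D$ is a Grothendieck category, $\Psi$ is fully faithful and induces an equivalence $\PureInj_\otimes(\V_0) \simeq \Inj(\D)$, and $\Phi$ is exact, faithful, and cocontinuous. For $\V \neq 0$, the functor $\Phi$ is an equivalence exactly when the conditions in Theorem~A hold.
\end{thmD}

\section{Preliminaries}

Throughout, $\V$ is a Grothendieck cosmos and $E$ is an injective cogenerator of the underlying category $\V_0$. We write $\Hom$ for groups of morphisms in ordinary categories and set $\Gamma=\Hom(I,-)$. Coherence isomorphisms, including the symmetry, are suppressed, and essentially small categories are treated as small. Our reference for enriched categories is \cite{Kelly}.

\begin{para}\label{bases}
\textbf{Locally presentable bases.}
One calls $\V$ a \emph{locally $\lambda$-presentable base} if $\V_0$ is locally $\lambda$-presentable and $\Pres_\lambda(\V)$ contains $I$ and is closed under $\otimes$. This holds for some regular cardinal $\lambda$ by \cite[Prop.~5.2]{HO}. Every morphism in $\V_0$ is then a directed colimit of morphisms in $\Pres_\lambda(\V)$; see \cite[Exa.~1.55]{AR}. If $\lambda=\aleph_0$, then $\Gamma$ preserves directed colimits. So does $[X,-]$ for $X \in \fp(\V)$, as one sees from $\Hom(Y,[X,-]) \cong \Hom(Y \otimes X,-)$ with $Y \in \fp(\V)$.
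\end{para}

\begin{para}\label{purity}
\textbf{Purity.}
A monomorphism or a short exact sequence in $\V_0$ is \emph{geometrically pure} if it stays monic, respectively exact, under $Y \otimes -$ for all $Y$. From now on we just say \emph{pure}. An object is \emph{pure injective} if it is injective relative to the pure exact sequences. We use the following facts from \cite[Lems.~3.8--3.10 and Prop.~3.12]{HO}. The first is stated there for $J=E$, and it follows for any injective $J$ from $\Hom(\mathbb{S},[B,J]) \cong \Hom(\mathbb{S} \otimes B,J) \cong \Hom(B,[\mathbb{S},J])$.
\begin{itemize}
\item[(P1)] If $J$ is injective, then $[B,J]$ is pure injective for every $B$, and $[\mathbb{S},J]$ is split exact for every pure exact sequence $\mathbb{S}$.
\item[(P2)] The functor $[-,E]$ is faithful, so it reflects isomorphisms.
\item[(P3)] The canonical morphism $Y \to [[Y,E],E]$ is a pure monomorphism. Hence the pure injective objects are the direct summands of the objects $[B,E]$.
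\end{itemize}
As directed colimits are exact, a directed colimit of split monomorphisms is pure.
\end{para}

\begin{para}\label{functors}
\textbf{Enriched functors.}
For a small $\V$-category $\K$, the category $[\K,\V]_0$ is Grothendieck, with objectwise limits and colimits \cite[Thm.~4.2]{AG}. For $G \in [\K^\op,\V]$ and $F \in [\K,\V]$, the weighted colimit $G \star F \in \V$ satisfies
\begin{equation}\label{eq:star}
  \Hom(F,[G,Y]) \,\cong\, \Hom(G \star F,Y) \,\cong\, \Hom(G,[F,Y])
\end{equation}
for $Y \in \V$, and $\K(-,K) \star F \cong F(K)$. The functors $[\K(-,K),E]$ are injective and cogenerate $[\K,\V]_0$ by \cite[Lem.~4.7]{HO}.

A short exact sequence $\mathbb{S}$ in $[\K,\V]_0$ is \emph{$\star$-pure} if $G \star \mathbb{S}$ is exact for all $G$. Equivalently, $[\mathbb{S},E]$ is split exact in $[\K^\op,\V]_0$; see \cite[Prop.~3.15]{HO}. A functor $H$ is \emph{absolutely pure} if every short exact sequence that begins with $H$ is $\star$-pure. In particular, injective functors are absolutely pure.
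\end{para}

\begin{para}\label{embedding}
\textbf{The tensor embedding.}
The symbol $\A$ always denotes a small full $\V$-subcategory of $\V$ that contains $I$. By \cite[Lems.~4.4 and 4.5, Thm.~4.6]{HO}, the functor $\Theta$ is fully faithful, takes pure exact sequences to $\star$-pure ones, and is left adjoint to evaluation at $I$. A functor $F$ lies in $\EssIm\Theta$ if and only if the counit $\theta_F \colon F(I) \otimes - \to F$ is invertible. Hence $\EssIm\Theta$ is closed under direct summands.
\end{para}

\begin{para}\label{eta}
\textbf{The evaluation morphism.}
Let
\begin{equation*}
  \eta_{XYZ} \colon X \otimes [Y,Z] \longrightarrow [[X,Y],Z]
\end{equation*}
be adjoint to the morphism $X \otimes [X,Y] \otimes [Y,Z] \to Z$ that evaluates twice. The next properties are immediate on passing to adjoints.
\begin{itemize}
\item[(E1)] For $F=[[-,Y],Z]|_\A$, the component of $\theta_F$ at $X$ is $\eta_{XYZ}$.
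\item[(E2)] Under $[W \otimes X,Y] \cong [W,[X,Y]]$ one has $\eta_{W \otimes X,Y,Z}=\eta_{W,[X,Y],Z} \circ (W \otimes \eta_{XYZ})$.
\item[(E3)] If $h' \colon I \to [X,Y]$ is adjoint to $h \colon X \to Y$, then $[h',Z] \circ \eta_{XYZ}=\mathrm{ev} \circ (h \otimes [Y,Z])$, where $\mathrm{ev} \colon Y \otimes [Y,Z] \to Z$ is evaluation.
\item[(E4)] The monoid $[Z,Z]$ acts from the left on $[W,Z]$ by composition, naturally in $W$, and $\eta_{XYZ}$ is linear for the resulting actions.
\end{itemize}
\end{para}

\section{Injective functors and the evaluation morphism}
\label{sec:evaluation}

We first rule out uncountable cardinals $\lambda$ (Proposition~\ref{prp:countable}). We then express the Gruson--Jensen property in terms of $\eta$ (Theorem~\ref{thm:criterion}).

\begin{prp}\label{prp:countable}
If $\V \neq 0$ and $\A$ contains the countable coproduct $I^{(\NN)}$, then the injective functor $[[-,I],E]|_\A$ is not in $\EssIm\Theta$.
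\end{prp}

\begin{proof}
Suppose it is. By (E1) with $X=I^{(\NN)}$, the morphism $\eta \colon E^{(\NN)} \to [I^\NN,E]$ is invertible. The canonical morphism $\sigma \colon I^{(\NN)} \to I^\NN$ is the directed colimit of the split monomorphisms $I^n \to I^\NN$. It is therefore pure, and $[\sigma,E]$ is epic by (P1). The composite $[\sigma,E]\circ\eta$ is the canonical monomorphism $E^{(\NN)} \to E^\NN$, which is thus invertible.

Consequently there is a morphism $d \colon E \to E^{(\NN)}$ all of whose components are $\id_E$. Let $\iota$ be the inclusion of the first summand, $t$ the shift of $E^{(\NN)}$, and $s \colon E^{(\NN)} \to E$ the sum. Comparing components gives $d=\iota+td$. As $st=s$, we get $sd=\id_E+sd$. So $E=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:injective}
Let $\B$ be a small $\V$-category, let $G \in [\B^\op,\V]$ be a directed colimit of representable functors, and let $J \in \V_0$ be injective. Then $G \star -$ is exact and $[G,J]$ is injective in $[\B,\V]_0$.
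\end{lem}

\begin{proof}
If $G=\colim \B(-,B_i)$, then $G \star F \cong \colim F(B_i)$, and this is exact in $F$. Now use \eqref{eq:star}.
\end{proof}

\begin{stp}\label{stp:A}
Assume that every object in $\V_0$ is a directed colimit of objects from $\A$, and that $[X,-]$ preserves directed colimits for all $X \in \A$. By \ref{bases}, this covers $\A=\fp(\V)$ in a locally finitely presentable base.
\end{stp}

\begin{thm}\label{thm:criterion}
Under Setup~\ref{stp:A} the following conditions are equivalent:
\begin{itemize}
\item[(i)] The pair $(\V,\A)$ has the Gruson--Jensen property.
\item[(ii)] $\EssIm\Theta=\AbsPure([\A,\V]_0)$.
\item[(iii)] Every injective object in $[\A,\V]_0$ belongs to $\EssIm\Theta$.
\item[(iv)] $\eta_{XBJ}$ is invertible for all $X \in \A$, all $B \in \V$, and all injective $J$.
\end{itemize}
\end{thm}

\begin{proof}
For every $B \in \V$, the setup makes $[-,B]|_\A$ a directed colimit of representable functors. Thus $H_{B,J}=[[-,B],J]|_\A$ is injective for injective $J$, by Lemma~\ref{lem:injective}. In view of (E1), this proves (iii)$\,\Rightarrow\,$(iv). Each of (i) and (ii) clearly implies (iii).

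(iv)$\,\Rightarrow\,$(i): We have $\Theta[B,E] \cong H_{B,E}$, so $\Theta$ sends pure injective objects to injective ones by (P3). Conversely, an injective functor $H$ is by \ref{functors} a direct summand of a product $\prod_q H_{B_q,E}$ with $B_q \in \A$. Set $B=\bigoplus_q B_q$. As $[X,-]$ preserves coproducts for $X \in \A$, this product is $H_{B,E} \cong \Theta[B,E]$. Hence $H \cong \Theta(H(I))$, and $H(I)$ is a direct summand of $[B,E]$.

(i)$\,\Rightarrow\,$(ii): Here we follow the proof of \cite[Thm.~6.13]{HO}. Given $M \in \V$, choose a pure monomorphism $M \to N$ with $N$ pure injective. The $\star$-pure monomorphism $\Theta M \to \Theta N$ has injective target, so it factors through any monomorphism $\Theta M \to F$. The latter is therefore $\star$-pure, and $\Theta M$ is absolutely pure.

Now let $H$ be absolutely pure, and embed it in an injective functor $\Theta N$. By \ref{functors}, the functor $[H,E]$ is a direct summand of $[\Theta N,E]$. For $G \in [\A^\op,\V]$ and $X \in \A$, the action of $X=\A(I,X)$ on $G$ gives a morphism $\gamma_G \colon G(X) \to [X,G(I)]$, natural in $G$. For $G=[F,E]$ it is obtained by applying $[-,E]$ to the component of $\theta_F$ at $X$. Thus $\gamma_{[\Theta N,E]}$ is invertible, and so is its direct summand $\gamma_{[H,E]}$. By (P2), $\theta_H$ is invertible.
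\end{proof}

In the next result the unit object need not be finitely presentable.

\begin{cor}\label{cor:dualizable}
Suppose that $\V_0$ is generated by a set $\mathcal{P}$ of dualizable objects. Enlarge $\mathcal{P}$ so that it contains $I$ and is closed under finite direct sums, and let $\A$ consist of the cokernels of morphisms between objects in $\mathcal{P}$. Then $(\V,\A)$ satisfies Setup~\ref{stp:A} and the conditions in Theorem~\ref{thm:criterion}.
\end{cor}

\begin{proof}
By the Gabriel--Popescu theorem for a set of generators \cite[Thm.~2.1]{Kuhn}, the functor $M \mapsto \Hom(-,M)|_{\mathcal{P}}$ from $\V_0$ to additive functors $\mathcal{P}^\op \to \Ab$ is fully faithful. Its left adjoint is thus essentially surjective, and it sends finitely presentable functors into $\A$. So every object is a directed colimit of objects from $\A$.

Let $P_1 \to P_0 \to X \to 0$ be exact with $P_i \in \mathcal{P}$. Then $[X,-]$ is the kernel of a morphism between the functors $[P_i,-] \cong [P_i,I] \otimes -$, so it preserves directed colimits. Condition (iv) now follows as in \cite[Prop.~6.9]{HO}. Indeed, $\bigoplus_{P \in \mathcal{P}}P$ is a flat generator, so $[-,J]$ is exact for injective $J$ by \cite[Lem.~3.1]{SS}. Hence $\eta_{XBJ}$ is the morphism induced on cokernels by $\eta_{P_1BJ}$ and $\eta_{P_0BJ}$, and these are invertible because $P_1$ and $P_0$ are dualizable.
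\end{proof}

\section{Pure affine monoids}
\label{sec:monoids}

In this section we show that the evaluation condition in Theorem~\ref{thm:criterion} amounts to the existence of a pure affine monoid. The two directions are Propositions~\ref{prp:sufficient} and~\ref{prp:necessary}, and they are combined in Theorem~\ref{thm:main}.

\begin{stp}\label{stp:lfp}
Up to and including Proposition~\ref{prp:necessary}, the Grothendieck cosmos $\V$ is a locally finitely presentable base.
\end{stp}

For a monoid $R$ in $\V$, let $\RMod$ be the category of left $R$-modules in $\V$. It is abelian, its limits and colimits are formed in $\V_0$, and $\Hom_R(R \otimes Y,M) \cong \Hom(Y,M)$. In particular, $\Hom_R(R,-) \cong \Gamma$. The same holds for right modules.

\begin{dfn}
A monoid $R$ is \emph{pure} if $Y \to R \otimes Y$ is monic for every $Y \in \V$. It is \emph{affine} if $\Gamma \colon \RMod \to \Ab$ is exact and faithful, that is, if $R$ is a projective generator of $\RMod$.
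\end{dfn}

\begin{lem}\label{lem:exact}
Let $R$ be a monoid. If $\Gamma(R \otimes -) \colon \V_0 \to \Ab$ preserves epimorphisms, then $\Gamma$ is exact on left $R$-modules and on right $R$-modules. In particular, this is the case if $R$ is affine.
\end{lem}

\begin{proof}
Let $M \to M'$ be an epimorphism of left modules. The action $R \otimes M' \to M'$ is split epic in $\V_0$, so $\Gamma(R \otimes M) \to \Gamma(R \otimes M') \to \Gamma(M')$ is surjective. This map factors through $\Gamma(M) \to \Gamma(M')$. Right modules are treated in the same way, since $- \otimes R \cong R \otimes -$. For the last claim, note that $R \otimes -$ sends epimorphisms in $\V_0$ to epimorphisms in $\RMod$.
\end{proof}

\begin{lem}\label{lem:modules}
Let $R$ be an affine monoid. If $X \in \V$ is finitely presentable, $B$ is a left $R$-module, and $J \in \V_0$ is injective, then $\Gamma(\eta_{XBJ})$ is bijective.
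\end{lem}

\begin{proof}
As $R$ is a finitely presentable projective generator, $\RMod$ is equivalent to the category of modules over a ring, with $R$ corresponding to the free module of rank one. The object $R \otimes X$ is finitely presentable in $\RMod$, so there is an exact sequence of left $R$-modules
\begin{equation}\label{eq:presentation}
  R^m \stackrel{a}{\longrightarrow} R^n \stackrel{z}{\longrightarrow} R \otimes X \longrightarrow 0\;.
\end{equation}
Here $a$ is given by a matrix over the ring $\Gamma(R)$, and $z$ by elements $z_1,\ldots,z_n \in \Gamma(R \otimes X)$.

Tensor \eqref{eq:presentation} with an arbitrary $Y \in \V$ and apply $\Hom_R(-,B)$. By the Yoneda Lemma, the result comes from an exact sequence in $\V_0$,
\begin{equation*}
  0 \longrightarrow [X,B] \stackrel{z^*}{\longrightarrow} B^n \stackrel{a^*}{\longrightarrow} B^m\;.
\end{equation*}
The morphism $a^*$ is the action of the matrix, and the $i$th component of $z^*$ is the composite $[X,B] \to R \otimes X \otimes [X,B] \to R \otimes B \to B$ of $z_i$, evaluation, and the action. Since $J$ is injective, we get an exact sequence
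\begin{equation}\label{eq:first}
  \Hom(B^m,J) \longrightarrow \Hom(B^n,J) \longrightarrow \Hom([X,B],J) \longrightarrow 0\;.
\end{equation}

For a right $R$-module $N$, the functor $N \otimes_R -$ turns $a$ and $z$ into morphisms $a_* \colon N^m \to N^n$ and $z_* \colon N^n \to N \otimes X$ in $\V_0$. These need not be $R$-linear. We claim that the complex
\begin{equation}\label{eq:second}
  \Gamma(N^m) \longrightarrow \Gamma(N^n) \longrightarrow \Gamma(N \otimes X) \longrightarrow 0
\end{equation}
is nevertheless exact. If $N=Y \otimes R$ is free, then it arises by applying $\Gamma$ to the tensor product of $Y$ with \eqref{eq:presentation}. That is an exact sequence of left $R$-modules, so the claim holds. By Lemma~\ref{lem:exact}, each term in \eqref{eq:second} is a right exact functor of the right module $N$. Hence $\Cok\Gamma(a_*) \to \Gamma(N \otimes X)$ is a natural transformation of right exact functors that is invertible on free modules. Every $N$ has a free presentation $N \otimes R \otimes R \to N \otimes R \to N \to 0$, and the claim follows.

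Take $N=[B,J]$, with the right action induced by the left action on $B$. Then $a_*=[a^*,J]$. Moreover $\eta_{XBJ} \circ z_*=[z^*,J]$, since on the $i$th summand both sides are adjoint to
\begin{equation*}
  N \otimes [X,B] \stackrel{z_i}{\longrightarrow} N \otimes R \otimes X \otimes [X,B] \longrightarrow N \otimes R \otimes B \longrightarrow N \otimes B \longrightarrow J\;.
\end{equation*}
By \eqref{eq:first} and \eqref{eq:second}, the map $\Gamma(\eta_{XBJ})$ is thus the comparison between two cokernels of the same homomorphism.
\end{proof}

\begin{prp}\label{prp:sufficient}
If $\V$ contains a pure affine monoid $R$, then $\eta_{XBJ}$ is invertible for all $X \in \fp(\V)$, all $B \in \V$, and all injective $J$.
\end{prp}

\begin{proof}
First we show that $\Gamma(\eta_{XBJ})$ is bijective. Set $B^0=R \otimes B$ and $B^1=R \otimes (B^0/B)$. The monomorphisms $B \to B^0$ and $B^0/B \to B^1$ are pure. By (P1), the sequence $[B^1,J] \to [B^0,J] \to [B,J] \to 0$ is spliced from split exact sequences, so it stays exact under $\Gamma(X \otimes -)$. The functor $\Hom([X,-],J)$ also takes $0 \to B \to B^0 \to B^1$ to an exact sequence. Lemma~\ref{lem:modules} applies to $B^0$ and $B^1$, so $\Gamma(\eta_{XBJ})$ is bijective by the Five Lemma.

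Let $W$ be finitely presentable. Then so is $W \otimes X$, and (E2) shows that $\Gamma(W \otimes \eta_{XBJ})$ is bijective. Passing to directed colimits, we get this for every $W$, in particular for $W=R$. As $\Gamma$ is exact and faithful on $\RMod$, the morphism $R \otimes \eta_{XBJ}$ is invertible.

Finally, $R \otimes -$ reflects isomorphisms. Indeed, let $f \colon M \to M'$ be such that $R \otimes f$ is invertible. The monomorphism $M \to R \otimes M \to R \otimes M'$ factors through $f$, so $f$ is monic, and $\Cok f$ embeds in $R \otimes \Cok f=0$.
\end{proof}

For the converse we first draw two exactness properties from the evaluation condition.

\begin{lem}\label{lem:consequences}
Assume that $\eta_{XBJ}$ is invertible for all $X \in \fp(\V)$, all $B \in \V$, and all injective $J$. For such $B$ and $J$ the following hold.
\begin{itemize}
\item[(a)] The functor $\Gamma(- \otimes [B,J]) \colon \V_0 \to \Ab$ is right exact.
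\item[(b)] The functor $[-,J] \colon \V_0^\op \to \V_0$ is exact.
\end{itemize}
\end{lem}

\begin{proof}
(a): On $\fp(\V)$ the functor is isomorphic to $\Hom([-,B],J)$, so it preserves cokernels of morphisms in $\fp(\V)$. It also preserves directed colimits, and hence all cokernels by \ref{bases}.

(b): Let $u \colon K \to M$ be monic and let $q \colon [K,J] \to Q$ be the cokernel of $[u,J]$. We must prove that $q=0$. For $Y \in \fp(\V)$, the map $\Gamma(Y \otimes [u,J])$ is isomorphic to $\Hom([Y,u],J)$, which is surjective because $[Y,u]$ is monic. Hence $\Gamma(Y \otimes q)=0$. By passage to directed colimits, this holds for every $Y \in \V$.

Let $g \colon X \to [K,J]$ be any morphism with $X \in \fp(\V)$. Set $h=qg$ and let $h' \colon I \to [X,Q]$ be its adjoint. The choice $Y=[Q,E]$ gives $\Gamma(h \otimes [Q,E])=0$, so (E3) yields
\begin{equation*}
  \Hom(h',E) \circ \Gamma(\eta_{XQE}) \,=\, 0\;.
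\end{equation*}
As $\eta_{XQE}$ is invertible and $E$ is a cogenerator, $h'=0$, that is, $qg=0$. The finitely presentable objects generate $\V_0$, so $q=0$.
\end{proof}

\begin{prp}\label{prp:necessary}
Under the assumption in Lemma~\ref{lem:consequences}, there is an injective cogenerator $J$ such that $R=[J,J]$ is a pure affine monoid. If $\V_0$ is locally coherent, then $R$ is faithfully flat, that is, $R \otimes -$ is exact and faithful.
\end{prp}

\begin{proof}
Choose an infinite cardinal $\kappa$ such that $[X,E]$ embeds in $E^\kappa$ for all $X \in \fp(\V)$, and set $J=E^\kappa$. For every $X \in \fp(\V)$ we then have a monomorphism
\begin{equation*}
  u_X \colon [X,J] \,\cong\, [X,E]^\kappa \longrightarrow E^{\kappa \times \kappa} \,\cong\, J\;.
\end{equation*}
The unit $I \to R$ is pure by (P3), applied to $Y=I$ and the injective cogenerator $J$. By Lemmas~\ref{lem:consequences}(a) and~\ref{lem:exact}, the functor $\Gamma$ is exact on $\RMod$.

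By Lemma~\ref{lem:consequences}(b) and (E4), the composite
\begin{equation*}
  R=[J,J] \xrightarrow{\ [u_X,J]\ } [[X,J],J] \xrightarrow{\ \eta_{XJJ}^{-1}\ } R \otimes X
\end{equation*}
is an epimorphism of left $R$-modules. The modules $R \otimes X$ with $X \in \fp(\V)$ generate $\RMod$, so $R$ is a generator. Thus $R$ is affine.

Suppose that $\V_0$ is locally coherent, so that $\fp(\V)$ is closed under kernels. On $\fp(\V)$, the functor $R \otimes -$ is isomorphic to $[[-,J],J]$, which is exact by Lemma~\ref{lem:consequences}(b). Hence $R \otimes -$ preserves kernels of morphisms in $\fp(\V)$, and by \ref{bases} it preserves all kernels. It is faithful since $R$ is pure.
\end{proof}

\begin{thm}\label{thm:main}
Let $\V \neq 0$ be a Grothendieck cosmos that is a locally $\lambda$-presentable base, and set $\A=\Pres_\lambda(\V)$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] The pair $(\V,\A)$ has the Gruson--Jensen property.
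\item[(ii)] $\EssIm\Theta=\AbsPure([\A,\V]_0)$.
\item[(iii)] $\lambda=\aleph_0$ and $\eta_{XBJ}$ is invertible for all $X \in \fp(\V)$, all $B \in \V$, and all injective $J$.
\item[(iv)] $\lambda=\aleph_0$ and $\V$ contains a pure affine monoid.
\end{itemize}
If they hold and $\V_0$ is locally coherent, then the monoid can be chosen faithfully flat.
\end{thm}

\begin{proof}
If $\lambda>\aleph_0$, then $I^{(\NN)} \in \A$, so (i) and (ii) fail by Proposition~\ref{prp:countable}. If $\lambda=\aleph_0$, apply Theorem~\ref{thm:criterion} and Propositions~\ref{prp:sufficient} and~\ref{prp:necessary}.
\end{proof}

These conditions do not force $\V$ to have dualizable generators:

\begin{exa}\label{exa:hopf}
Let $k$ be a field and $\Lambda=k[\varepsilon]/(\varepsilon^2)$. On the polynomial ring $H=\Lambda[t_1,t_2,\ldots]$ define a comultiplication by
\begin{equation*}
  \Delta(t_n) \,=\, t_n \otimes 1+1 \otimes t_n+\varepsilon\, t_{2n} \otimes t_{2n+1}\;.
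\end{equation*}
It is coassociative because every $t_n$ is primitive modulo $\varepsilon$. With counit $t_n \mapsto 0$ and antipode $t_n \mapsto -t_n+\varepsilon t_{2n}t_{2n+1}$ we obtain a commutative Hopf algebra that is free over $\Lambda$. Let $\V$ be the Grothendieck cosmos of $H$-comodules, with tensor product $\otimes_\Lambda$. Every comodule is the union of subcomodules that are finitely generated over $\Lambda$, so $\V$ is locally noetherian and a locally finitely presentable base.

The comodule $H$ is a monoid in $\V$. It is pure because $\Lambda \to H$ splits over $\Lambda$. It is affine by the fundamental theorem of Hopf modules, according to which the functor $\Gamma$ of coinvariants is an equivalence from $H$-modules in $\V$ to $\Lambda$-modules. So $(\V,\fp(\V))$ has the Gruson--Jensen property.

However, $\V$ is not generated by dualizable objects. For a comodule $M$, let $D_n(m)$ be the coefficient of the monomial $t_n$ in the image of $m$ under the coaction $M \to M \otimes H$. The $\Lambda$-linear maps $D_n$ commute with morphisms of comodules. Subtracting the coefficients of $t_{2n} \otimes t_{2n+1}$ and $t_{2n+1} \otimes t_{2n}$ in the coassociativity law gives
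\begin{equation}\label{eq:commutator}
  D_{2n}D_{2n+1}-D_{2n+1}D_{2n} \,=\, \varepsilon D_n\;.
\end{equation}
Let $M$ be dualizable. Then $M$ is free of finite rank over $\Lambda$, so $D_n=0$ for large $n$. If $D_{2n}$ and $D_{2n+1}$ take values in $\varepsilon M$, then the left-hand side of \eqref{eq:commutator} vanishes, and by freeness $D_n$ takes values in $\varepsilon M$ too. Descending induction yields $D_1(M) \subseteq \varepsilon M$. This inclusion passes to direct sums and quotients. It fails for $H$, where $D_1(t_1)=1$.

In particular, $(\Lambda,H)$ is a flat Hopf algebroid that is not an Adams Hopf algebroid; see \cite[Dfn.~1.4.3 and Prop.~1.4.4]{Hov}.
\end{exa}

\begin{exa}\label{exa:graded}
Let $\V$ be the category of vector spaces graded by the non-negative integers. It is a locally finitely presentable base in which every short exact sequence splits, so $\otimes$ and $[-,-]$ are exact. If $X$ is a line in degree $1$, then $[X,I]=0$ while $X \otimes E \neq 0$. Thus $\eta_{XIE}$ is not invertible, and $(\V,\fp(\V))$ lacks the Gruson--Jensen property.
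\end{exa}

\begin{rmk}
One cannot require the monoid in Theorem~\ref{thm:main} to be commutative. The category of super vector spaces over $\mathbb{Q}$ satisfies the conditions in the theorem. If $R$ is an affine monoid in it, then the parity shift of $R$ is a quotient of a direct sum of copies of $R$, so the odd elements generate the unit ideal. For commutative $R$, the ideal they generate is nil, so $R=0$.

We do not know whether the monoid can always be chosen flat when $\V_0$ is not locally coherent.
\end{rmk}

\section{The case of quasi-coherent sheaves}
\label{sec:sheaves}

We now apply Theorem~\ref{thm:main} to schemes and stacks. The outcome is Theorem~\ref{thm:geometry}.

\begin{stp}
In this section, $X$ is a quasi-compact and quasi-separated algebraic stack and $\V=\Qcoh(X)$. This is a Grothendieck category \cite[Tag~0781]{Stacks}, and its tensor product preserves colimits, so it is a Grothendieck cosmos. By Rydh \cite[Cor.~B]{Rydh}, every object is a directed colimit of sheaves of finite presentation, and these are the finitely presentable objects. Hence $\V$ is a locally finitely presentable base.
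\end{stp}

\begin{lem}\label{lem:open}
Assume that $\Qcoh(X)$ contains a pure affine monoid. If $j \colon U \to X$ is an open immersion from an affine scheme and $\OO_X \to j_*\OO_U$ is invertible, then $U=X$.
\end{lem}

\begin{proof}
The ideal of the reduced complement of $U$ is a directed union of ideals of finite type. As $U$ is quasi-compact, one of them restricts to the unit ideal on $U$. The corresponding quotient $C$ of $\OO_X$ is finitely presentable, and its support is the complement of $U$.

Let $E'$ be an injective cogenerator of $\Qcoh(U)$. The sheaf $J=j_*E'$ is injective since $j^*$ is exact, and by adjunction $[M,J] \cong j_*[j^*M,E']$ for all $M$. In particular, $[C,J]=0$ and $[J,J] \cong j_*[E',E']$. Proposition~\ref{prp:sufficient} now gives
\begin{equation*}
  C \otimes j_*[E',E'] \,\cong\, [[C,J],J] \,=\, 0\;.
\end{equation*}
By (P3), the morphism $\OO_U \to [E',E']$ is a pure monomorphism of modules over a ring, and hence a directed colimit of split monomorphisms. Since $j_*$ preserves directed colimits, the same is true of $\OO_X \to j_*[E',E']$. So $C$ embeds in $C \otimes j_*[E',E']=0$.
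\end{proof}

For schemes we can allow an arbitrary $\A$, and only half of the Gruson--Jensen property is needed. Recall that a short exact sequence of quasi-coherent sheaves on a quasi-separated scheme is pure if and only if it is pure on all stalks, if and only if it is pure on all affine open subsets \cite[Props.~3.3 and 3.4, Rem.~3.5]{EEO}.

\begin{prp}\label{prp:schemes}
Let $X$ be a quasi-compact and quasi-separated scheme. If, for some $\A$, the functor $\Theta$ sends all pure injective sheaves to injective objects in $[\A,\V]_0$, then $X$ is semi-separated.
\end{prp}

\begin{proof}
Fix an affine open cover $j_i \colon U_i \to X$, where $1 \leqslant i \leqslant r$, and set $L_i=j_{i*}j_i^*$. As $j_i^*$ is strong monoidal, $L_i$ is a $\V$-functor and the unit $\id \to L_i$ is $\V$-natural. For pure injective $J$, the monomorphism $\Theta J \to \bigoplus_i L_i \circ \Theta J$ splits by assumption. Since $\Theta$ is fully faithful, we can therefore write
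\begin{equation}\label{eq:partition}
  \id_J=e_1+\cdots+e_r\;, \quad \text{where $\Theta(e_i)$ factors through $\Theta J \to L_i \circ \Theta J$.}
\end{equation}

\emph{Step 1.} For $x \in X$, let $k_x$ be the direct image of the residue field $\kappa(x)$ along $\Spec\kappa(x) \to X$. Then $\Hom(M,k_x)$ is the $\kappa(x)$-dual of the fibre $M \otimes \kappa(x)$. So $k_x$ is pure injective, and its endomorphism ring is the field $\kappa(x)$. In a decomposition \eqref{eq:partition} for $k_x$, one of the terms is thus invertible. Hence there is an index $l$ such that $\Theta k_x \to L_l \circ \Theta k_x$ is monic. Evaluation at $\OO_X$ shows that $x \in U_l$.

\emph{Step 2.} We claim that in any decomposition \eqref{eq:partition} one has $e_i \otimes \kappa(x)=0$ for all $x \notin U_i$. It suffices to prove $\varphi e_i=0$ for every $\varphi \colon J \to k_x$.

Take $l$ as in Step~1 and write $U_l \cap U_i=D(f_1) \cup \cdots \cup D(f_n)$ with $f_s \in \OO_X(U_l)$. Each $f_s$ vanishes at $x$. Multiplication by these functions defines $f \colon J \to (L_lJ)^n$ with $f \otimes \kappa(x)=0$. Set $K=\Ker\Theta(f)$ and let $Y \in \A$. The sheaf $K(Y)|_{U_l}$ is killed by every $f_s$, so it vanishes on $U_l \cap U_i$. Consequently, $K(Y) \to L_i(J \otimes Y)$ is zero on $U_l$. By \eqref{eq:partition}, the morphism $K(Y) \to k_x \otimes Y$ induced by $\varphi e_i$ is zero on $U_l$ as well. Its composite with the monomorphism $k_x \otimes Y \to L_l(k_x \otimes Y)$ is then zero, so it is zero on all of $X$.

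Thus $\Theta(\varphi e_i)$ vanishes on $K$. As $\Theta k_x$ is injective, $\Theta(\varphi e_i)$ factors through $\Theta(f)$, and so $\varphi e_i$ factors through $f$. Since $f \otimes \kappa(x)=0$, this gives $\varphi e_i=0$.

\emph{Step 3.} Let $P$ and $Q$ be affine open subsets of $X$. Set $W=P \cap Q$, $S=\OO_X(W)$, and $T=\Spec S$. The scheme $W$ is quasi-affine, so it is a dense open subscheme of $T$, and we must show that $W=T$. Restriction of functions yields morphisms $p \colon T \to P$ and $q \colon T \to Q$ that extend the inclusions of $W$. If $g \in \OO_X(P)$ satisfies $D(g) \subseteq W$, then $S_g=\OO_X(D(g))$. It follows that $p^{-1}(W)=W$.

Let $N=S^{**}$, where $(-)^*=\Hom_{\mathbb{Z}}(-,\mathbb{Q}/\mathbb{Z})$. The $S$-modules $M$ for which $M \to \widetilde{M}(W)$ is bijective form a definable subcategory \cite[Lem.~3.6]{SS}, and definable subcategories are closed under double duals \cite[Cor.~3.4.21]{Pre}. Hence $N=\widetilde{N}(W)$. Let $J$ be the direct image of $\widetilde{N}|_W$ along $W \to X$. Then $J(P)=J(Q)=J(W)=N$, and $\Hom(M,J) \cong \Hom_{\OO_X(P)}(M(P),N)$ for $M \in \V$. As a character module, $N$ is pure injective over $\OO_X(P)$. So $J$ is pure injective and has a decomposition \eqref{eq:partition}.

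Let $t \in T$. Each $e_i$ acts $S$-linearly on $N=J(W)$, and $N \otimes_S \kappa(t) \neq 0$ because $S \to N$ is pure. Hence $e_i \otimes_S \kappa(t) \neq 0$ for some $i$. The fibre of $J$ at $p(t)$ is $N \otimes_{\OO_X(P)} \kappa(p(t))$. It maps to $N \otimes_S \kappa(t)$, compatibly with $e_i$, and the image spans the target. So $e_i \otimes \kappa(p(t)) \neq 0$, and likewise $e_i \otimes \kappa(q(t)) \neq 0$. By Step~2, $t$ lies in the open set $T'=p^{-1}(U_i) \cap q^{-1}(U_i)$. The two morphisms $p,q \colon T' \to U_i$ have separated target and agree on the dense open subscheme $W \cap T'$, so they agree on points. Therefore $p(t)=q(t) \in P \cap Q=W$, and $t \in W$.
\end{proof}

\begin{thm}\label{thm:geometry}
Let $X$ be a quasi-compact algebraic stack with quasi-affine diagonal, and set $\V=\Qcoh(X)$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] The diagonal of $X$ is affine.
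\item[(ii)] The pair $(\V,\fp(\V))$ has the Gruson--Jensen property.
\end{itemize}
If $X$ is a scheme, they are also equivalent to:
\begin{itemize}
\item[(iii)] The pair $(\V,\A)$ has the Gruson--Jensen property for some $\A$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $X$ is non-empty. Choose a smooth surjection $\pi \colon U \to X$ from an affine scheme.

(i)$\,\Rightarrow\,$(ii): The morphism $\pi$ is affine and faithfully flat. So the monoid $R=\pi_*\OO_U$ is pure, and $\pi_*$ is an equivalence $\Qcoh(U) \simeq \RMod$ that respects global sections. Thus $R$ is affine, and Theorem~\ref{thm:main} applies.

(ii)$\,\Rightarrow\,$(i): By Theorem~\ref{thm:main} there is a pure affine monoid $R$ in $\Qcoh(X)$. The morphism $\pi$ is quasi-affine, so it factors as
\begin{equation*}
  U \stackrel{j}{\longrightarrow} X'=\Spec_X(\pi_*\OO_U) \stackrel{g}{\longrightarrow} X\;,
\end{equation*}
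where $g$ is affine and $j$ is an open immersion with $\OO_{X'} \cong j_*\OO_U$. The functor $g_*$ is exact and faithful, preserves global sections, and takes $g^*R$-modules to $R$-modules. Hence $g^*R$ is an affine monoid in $\Qcoh(X')$. It is pure by the projection formula $g_*(g^*R \otimes M) \cong R \otimes g_*M$. Lemma~\ref{lem:open}, applied to $X'$, gives $U=X'$, so $\pi$ is affine. Then $U \times_X U$ is an affine scheme. As $U \times_X U \to U \times U$ is the base change of the diagonal along a smooth surjection, the diagonal is affine.

For schemes, (ii)$\,\Rightarrow\,$(iii) is trivial and (iii)$\,\Rightarrow\,$(i) follows from Proposition~\ref{prp:schemes}.
\end{proof}

\section{The tensor embedding for an enriched ringoid}
\label{sec:ringoids}

We extend the results ($**$) from the Introduction. The case of the unit $\V$-category, together with Theorem~\ref{thm:main}, shows that the assumption on $R$ below cannot be weakened.

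\begin{stp}\label{stp:ringoid}
In this section, $\V$ is a locally finitely presentable base with a pure affine monoid $R$, and $\K$ is a small $\V$-category. We write $\langle X,B \rangle \in \V$ for the hom-objects of $[\K,\V]$, and $\B=\fp[\K,\V]$ for the full $\V$-subcategory of objects that are finitely presentable in $[\K,\V]_0$. An object in $[\K^\op,\V]_0$ is called \emph{pure injective} if it is injective relative to the $\star$-pure exact sequences.
\end{stp}

\begin{thm}\label{thm:ringoids}
Under Setup~\ref{stp:ringoid}, the functor
\begin{equation*}
  \Theta_\K \colon [\K^\op,\V]_0 \longrightarrow [\B,\V]_0
  \qquad \text{given by} \qquad N \longmapsto (N \star -)|_\B
\end{equation*}
is fully faithful, and the following hold.
\begin{itemize}
\item[(a)] $\Theta_\K$ restricts to an equivalence from the pure injective objects to $\Inj([\B,\V]_0)$.
\item[(b)] The Grothendieck category $[\B,\V]_0$ is locally coherent.
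\end{itemize}
\end{thm}

\begin{proof}
The functor $\Theta_\K$ is left Kan extension along the fully faithful Yoneda functor $\K^\op \to \B$, so it is fully faithful; see \cite[Prop.~4.23 and Thm.~4.50]{Kelly}.

The objects $Y \otimes \K(K,-)$ with $Y \in \fp(\V)$ are finitely presentable generators of $[\K,\V]_0$. So every object is a directed colimit of objects from $\B$, and every $X \in \B$ is the cokernel of a morphism between finite direct sums of these generators. Since $\langle Y \otimes \K(K,-),B \rangle \cong [Y,B(K)]$, it follows that $\langle X,- \rangle$ preserves directed colimits for $X \in \B$. Thus Lemma~\ref{lem:injective} applies to $G=\langle -,B \rangle|_\B$ for every $B \in [\K,\V]$.

(a): Evaluating twice defines a morphism $[B,E] \star X \to [\langle X,B \rangle,E]$ that is $\V$-natural in $X$. For $X=Y \otimes \K(K,-)$ it is $\eta_{Y,B(K),E}$, which is invertible by Proposition~\ref{prp:sufficient}. Both sides are right exact in $X$, the second by Lemma~\ref{lem:consequences}(b). Hence
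\begin{equation*}
  \Theta_\K[B,E] \,\cong\, [\langle -,B \rangle,E]|_\B\;,
\end{equation*}
and this functor is injective. By \ref{functors}, every injective functor is a direct summand of a product $\prod_q [\langle -,B_q \rangle,E] \cong \Theta_\K[\bigoplus_q B_q,E]$. So the injective functors are the direct summands of the functors $\Theta_\K[B,E]$.

It remains to see that the pure injective objects are the direct summands of the objects $[B,E]$. These are pure injective by \eqref{eq:star}. For any $N$, the morphism $N \to [[N,E],E]$ is monic by (P3), and $[-,E]$ turns it into a split epimorphism by a triangle identity. It is therefore $\star$-pure by \ref{functors}, and it splits if $N$ is pure injective.

(b): For $F \in [\B,\V]$ set $\bar{F}(B)=\langle -,B \rangle|_\B \star F$. This is a $\V$-functor of $B \in [\K,\V]$ that extends $F$ and preserves directed colimits, and it is exact in $F$ by Lemma~\ref{lem:injective}. For $F=\Theta_\K N$ it is $N \star -$. By (a), every $F$ embeds in some $\Theta_\K N$. For $X \in \B$, the morphism from $N \star X$ to $N \star (R \otimes X) \cong R \otimes (N \star X)$ is monic, and hence so is $F(X) \to \bar{F}(R \otimes X)$. The action of $R$ on $R \otimes X$ makes $\bar{F}(R \otimes X)$ a left $R$-module, naturally in $F$. As $R$ is affine, the functors $F \mapsto \Gamma\bar{F}(R \otimes X)$ are exact, and they all vanish on $F$ only if $F=0$.

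Let $F' \subseteq F$ be the sum of the images of all morphisms $\B(X,-) \to F$. By the Yoneda Lemma, $\Gamma F'$ and $\Gamma F$ agree on $\B$, so their extensions to $[\K,\V]$ agree too. The previous paragraph gives $F/F'=0$. Thus the representable functors generate $[\B,\V]_0$. They are finitely presentable, and they are closed under finite direct sums and kernels because $\B$ is closed under finite direct sums and cokernels. A finitely generated subobject of a representable functor is therefore the cokernel of a morphism of representable functors. So these generators are coherent.
\end{proof}

\section{The case of an arbitrary Grothendieck cosmos}
\label{sec:general}

In this final section we change the target of the embedding. The construction is Freyd's \cite{Fre}; what has to be checked is that it gives a Grothendieck category and how it compares with $[\A,\V]_0$. For categorical purity in locally finitely presentable categories, an embedding of this kind is due to Crawley-Boevey \cite[\S3]{CB}. A general criterion for an abelian category with an injective cogenerator to be Grothendieck is given by Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Prop.~5.5]{SaS}; we use the comparison functor instead.

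\begin{stp}\label{stp:general}
Let $\V$ be any Grothendieck cosmos, choose $\lambda$ as in \ref{bases}, and set $\A=\Pres_\lambda(\V)$ and $\J=\PureInj_\otimes(\V_0)$. Let $\D$ be the opposite of the category of functors $\J \to \Ab$ of the form $\Cok\Hom(f,-)$, where $f$ is a morphism in $\J$.
\end{stp}

The category $\J$ has weak cokernels: take the cokernel in $\V_0$ and embed it purely in a pure injective object. Idempotents split in $\J$. By \cite{Fre}, the functors above therefore form an abelian category with objectwise exactness, whose projective objects are the representable functors. Thus $\D$ is abelian with enough injectives, and $\Inj(\D) \simeq \J$.

\begin{thm}\label{thm:general}
Under Setup~\ref{stp:general} the following hold.
\begin{itemize}
\item[(a)] The formula $\Psi M=\Hom(M,-)|_\J$ defines a fully faithful cocontinuous functor $\Psi \colon \V_0 \to \D$, which restricts to an equivalence $\PureInj_\otimes(\V_0) \simeq \Inj(\D)$. A short exact sequence $\mathbb{S}$ is pure if and only if $\Psi\mathbb{S}$ is exact.
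\item[(b)] There is an exact, faithful, cocontinuous functor $\Phi \colon \D \to [\A,\V]_0$ with $\Phi\Psi \cong \Theta$. It is an equivalence if and only if $(\V,\A)$ has the Gruson--Jensen property.
\item[(c)] The category $\D$ is Grothendieck.
\end{itemize}
\end{thm}

\begin{proof}
(a): Given $M$, choose pure monomorphisms $M \to J^0$ and $J^0/M \to J^1$ with $J^0,J^1 \in \J$. The sequence $\Hom(J^1,-) \to \Hom(J^0,-) \to \Hom(M,-) \to 0$ is exact on $\J$. So $\Psi M$ lies in $\D$, where it is the kernel of $\Psi J^0 \to \Psi J^1$. The Yoneda Lemma gives $\Hom_\D(F,\Psi J) \cong F(J)$ for $J \in \J$, whence
\begin{equation*}
  \Hom_\D(\Psi M',\Psi M) \,\cong\, \Ker\big(\Hom(M',J^0) \to \Hom(M',J^1)\big) \,\cong\, \Hom(M',M)\;.
\end{equation*}
Every object in $\D$ has the form $\Ker\Psi(f)$. The objectwise product of functors $\Ker\Psi(f_q)$ is $\Ker\Psi(\bigoplus_q f_q)$, and this is their coproduct in $\D$. So $\D$ is cocomplete, its colimits are objectwise limits of functors, and $\Psi$ is cocontinuous. If $\mathbb{S}$ is pure, then $\Psi\mathbb{S}$ is exact by the definition of $\J$. The converse follows by evaluation at the objects $[B,E]$.

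(b): Let $\Phi$ be the left exact functor that extends $\Psi J \mapsto \Theta J$ from the injective objects. Thus $\Phi F=\Ker\Theta(f)$ for $F=\Ker\Psi(f)$ with $f$ in $\J$. In the notation of (a), the sequence $0 \to \Theta M \to \Theta J^0 \to \Theta J^1$ is exact, so $\Phi\Psi \cong \Theta$. For $B \in \A$ there are isomorphisms, natural in $F$,
\begin{equation*}
  \Hom((\Phi F)(B),E) \,\cong\, \Cok\Hom(f \otimes B,E) \,\cong\, F([B,E])\;.
\end{equation*}
As $E$ is an injective cogenerator, they show that $\Phi$ is exact and preserves coproducts.

If $\Phi F=0$, then $F([B,E])=0$ for all $B \in \A$. The functor $F$ preserves products, and every object in $\J$ is a direct summand of a product of such objects $[B,E]$ by \cite[Prop.~5.5]{HO}. So $F=0$, and $\Phi$ is faithful. Finally, an exact functor between abelian categories with enough injectives is an equivalence if and only if it restricts to an equivalence of the subcategories of injective objects. For $\Phi$, this is the Gruson--Jensen property.

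(c): Directed colimits in $\D$ are exact, because $\Phi$ preserves them and both preserves and reflects exactness. By \ref{bases}, every morphism $f$ in $\V_0$ is a directed colimit of morphisms $f_i$ in $\A$, and then $\Ker\Psi(f) \cong \colim\Ker\Psi(f_i)$. Hence the objects $\Ker\Psi(g)$, with $g$ a morphism in $\A$, form a set of generators.
\end{proof}

\begin{rmk}
An abelian category with enough injectives is determined by its subcategory of injective objects. So, up to equivalence, $\D$ is the only Grothendieck category whose injective objects form a category equivalent to $\PureInj_\otimes(\V_0)$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser., vol.~189, Cambridge University Press, 1994.

\bibitem{AG}
H.~Al~Hwaeer and G.~Garkusha, \emph{Grothendieck categories of enriched functors}, J. Algebra \textbf{450} (2016), 204--241.

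\bibitem{CB}
W.~Crawley-Boevey, \emph{Locally finitely presented additive categories}, Comm. Algebra \textbf{22} (1994), 1641--1674.

\bibitem{EEO}
E.~Enochs, S.~Estrada, and S.~Odaba\c{s}{\i}, \emph{Pure injective and absolutely pure sheaves}, Proc. Edinb. Math. Soc. (2) \textbf{59} (2016), 623--640.

\bibitem{Fre}
P.~Freyd, \emph{Representations in abelian categories}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, pp.~95--120.

\bibitem{Gar}
G.~Garkusha, \emph{The Ziegler spectrum for enriched ringoids and schemes}, arXiv:2405.13457.

\bibitem{GJ}
L.~Gruson and C.~U. Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, Lecture Notes in Math., vol.~867, Springer, 1981, pp.~234--294.

\bibitem{Hai}
Ph\`ung H\^o Hai, \emph{An embedding theorem for abelian monoidal categories}, arXiv:math/0004160.

\bibitem{HO}
H.~Holm and S.~Odaba\c{s}{\i}, \emph{The tensor embedding for a Grothendieck cosmos}, arXiv:1911.12717.

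\bibitem{Hov}
M.~Hovey, \emph{Homotopy theory of comodules over a Hopf algebroid}, arXiv:math/0301229.

\bibitem{JL}
C.~U. Jensen and H.~Lenzing, \emph{Model-theoretic algebra with particular emphasis on fields, rings, modules}, Gordon and Breach, 1989.

\bibitem{Kelly}
G.~M. Kelly, \emph{Basic concepts of enriched category theory}, Repr. Theory Appl. Categ. (2005), no.~10.

\bibitem{Kuhn}
N.~J. Kuhn, \emph{Generic representations of the finite general linear groups and the Steenrod algebra.~I}, Amer. J. Math. \textbf{116} (1994), 327--360.

\bibitem{Pre}
M.~Prest, \emph{Purity, spectra and localisation}, Encyclopedia Math. Appl., vol.~121, Cambridge University Press, 2009.

\bibitem{Rydh}
D.~Rydh, \emph{Absolute noetherian approximation of algebraic stacks}, arXiv:2311.09208.

\bibitem{SaS}
M.~Saor\'{\i}n and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{$t$-Structures with Grothendieck hearts via functor categories}, arXiv:2003.01401.

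\bibitem{Sch}
D.~Sch\"appi, \emph{Which abelian tensor categories are geometric?}, arXiv:1312.6358.

\bibitem{SS}
A.~Sl\'avik and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On flat generators and Matlis duality for quasicoherent sheaves}, arXiv:1902.05740.

\bibitem{Stacks}
The Stacks Project Authors, \emph{Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Tot}
B.~Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. \textbf{577} (2004), 1--22.

\end{thebibliography}

\end{document}
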